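# Nonlinear Zero Modes and a Sharp No Zero Mode Theorem for Self-Gravitating Scalar Fields in (2+1) Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zero modes of a complex scalar field around asymptotically AdS₃ black holes are studied with full back-reaction. The only symmetry assumed is the Killing vector that generates the horizon. This vector is shown to be either timelike throughout the exterior or null everywhere. The no zero mode theorem is proved for every potential with an increasing superpotential. It covers extremal horizons and free fields of all masses down to the Breitenlohner–Freedman bound. A converse is also proved. For the potential $-2+\mu|\Phi|^2+\lambda|\Phi|^4$, hairy black holes with the Dirichlet boundary condition exist if and only if $\lambda<-\frac12(1+\sqrt{1+\mu})^2$.

## 1 Introduction

A scalar wave of frequency $\omega$ and azimuthal number $m$ can be in equilibrium with a rotating black hole when $\omega=\Omega m$, where $\Omega$ is the angular velocity of the horizon. Such waves are called zero modes. They mark the onset of superradiance. In four and five dimensions, their back-reaction produces hairy black holes that have a single Killing vector [1, 2].

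Kenmoku, Kuwata and Shigemoto [3] proved that the BTZ black hole [4] has no zero modes when the Dirichlet condition is imposed at infinity. Their proof solves the radial equation of a free test field by hypergeometric functions. It says nothing about fields of finite amplitude, which could deform the metric and destroy its axial symmetry.

Several later works address this nonlinear problem.

- Stotyn and Mann found no hair in perturbation theory for small black holes [5].
- Li and Lucietti classified the vacuum solutions with one Killing vector [6].
- Hairy solutions were constructed for mixed boundary conditions [7, 8]. For the Dirichlet condition, Dias, Sola Gil and Santos [8] infer their absence from the linear stability of BTZ. This excludes branches that bifurcate from BTZ, but it does not address disconnected ones.
- Disconnected branches do occur for special potentials, as the exact solutions of Cadoni, Pani and Serra show [9].

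The classical no-hair argument [10] needs a nondecreasing potential, so it misses the stable tachyonic masses. In four dimensions, Hertog [11] conjectured from numerical evidence that spherical hair is absent exactly when the potential has a suitable superpotential. He also located a critical quartic coupling numerically. Buchel found similar critical couplings for black branes [12].

The purpose of this paper is to decide when nonlinear zero modes exist in (2+1) dimensions. We assume no axial symmetry, no smallness, no bound on $\Omega$ and no condition on the surface gravity. The results are the following.

- An increasing superpotential forbids zero modes (Statement 5).
- For a large class of potentials this condition is also necessary (Statement 6). This proves a (2+1)-dimensional form of Hertog's conjecture without the symmetry assumption.
- For quartic potentials the threshold is obtained in closed form (Statement 7).

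Some of our tools come from earlier work. Superpotentials enter as in the positive energy theorems of Boucher and Townsend [13]. Estimating mean curvature inward from infinity is the method of Witten and Yau [14], and of Wang's proof [15] of Lee's spectral theorem [16]. Our treatment of the set where the Killing vector is null, and of the boundary of the orbit space, follows the static uniqueness theory [17].

Section 2 fixes the model and the boundary conditions. Section 3 determines the causal character of the Killing vector. Section 4 derives the mean curvature estimate. The no zero mode theorem is proved in section 5 and its converse in section 6. The last section is a summary.

## 2 Self-gravitating scalar fields and zero modes

We set the AdS radius to one and write $u=|\Phi|$. The Lagrangian $R-|\nabla\Phi|^2-U(u)$ gives

$$R_{\mu\nu}=\mathrm{Re}(\partial_\mu\bar\Phi\,\partial_\nu\Phi)+Ug_{\mu\nu},\qquad \Box\Phi=\frac{U_u}{2u}\Phi. \tag{2.1}$$

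The potential is a smooth even function, and

$$U=-2+\mu u^2+O(u^4),\qquad \mu\ge-1,\qquad \Delta:=1+\sqrt{1+\mu}. \tag{2.2}$$

The inequality $\mu\geq-1$ is the Breitenlohner–Freedman bound. Note that $\mu=\Delta(\Delta-2)$.

By a *black hole* we mean a solution of (2.1) with the following three properties.

**(A) Horizon.** The spacetime is $\mathbb R\times\Sigma$, where $\Sigma=[0,\infty)\times S^1$, with coordinates $(v,r,x)$. The fields are smooth up to $r=0$, and the slices $v=$ const are spacelike. The vector $K=\partial_v$ is Killing, it is normal to the horizon $r=0$, and $K\Phi=0$.

**(B) Infinity.** Outside a compact subset of $\Sigma$ there are coordinates $(t,\rho,\varphi)$, with $\rho\geq\rho_0$ and $\varphi\sim\varphi+2\pi$, in which

$$g=d\rho^2+\gamma,\qquad \gamma=e^{2\rho}(-dt^2+d\varphi^2)+O(1),\qquad K=\partial_t+\Omega\,\partial_\varphi. \tag{2.3}$$

The $O(1)$ term has bounded first and second derivatives. With a prime denoting $\partial_\rho$, the scalar obeys the Dirichlet condition

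$$\Phi,\ \partial_t\Phi,\ \partial_\varphi\Phi=O(e^{-\Delta\rho}),\qquad \Phi'+\Delta\Phi=o(e^{-\Delta\rho}). \tag{2.4}$$

We call this region the end. On $\Sigma$ it has coordinates $\rho$ and $\theta=\varphi-\Omega t$.

**(C) Exterior.** Every point with $r>0$ lies on a timelike curve that begins and ends at arbitrarily large $\rho$. In other words, $r>0$ is the region of outer communication.

A *nonlinear zero mode* is a black hole with $\Phi\not\equiv0$. For a field proportional to $e^{-i\omega t+im\varphi}$, the condition $K\Phi=0$ reads $\omega=\Omega m$. More generally, suppose that $K\Phi=-i\varpi\Phi$ with real $\varpi$. Then $0=R_{\mu\nu}K^\mu K^\nu=\varpi^2u^2$ on the horizon, so $\varpi=0$ unless $\Phi$ vanishes there.

Our condition on the potential is the following.

**(P)** There is a function $P\in C^2[0,\infty)$ with $P(0)=1$, $P_u(0)=0$ and $P_u>0$ for $u>0$. It satisfies $P_{uu}=\delta+O(u^2)$ near zero, for some $\delta>0$, and

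$$\mathcal E:=U-(P_u^2-2P^2)\quad\text{is nondecreasing.} \tag{2.5}$$

Since $\mathcal E=[\mu-\delta(\delta-2)]u^2+O(u^4)$, condition (P) implies

$$\mathcal E\ge0,\qquad \tfrac12U_u+2PP_u\ge P_uP_{uu},\qquad \delta\le\Delta,\qquad \delta=1\ \text{ if }\Delta=1. \tag{2.6}$$

For the quartic potential $U=-2+\mu u^2+\lambda u^4$, the choice

$$P_0=1+\tfrac12\Delta u^2\qquad\text{gives}\qquad \mathcal E=(\lambda+\tfrac12\Delta^2)u^4. \tag{2.7}$$

Thus (P) holds for $\lambda\ge-\Delta^2/2$, and in particular for every free field.

Finally, we call $\rho$ a *radial function* if $K\rho=0$ and $|\nabla\rho|^2=1$. Its level sets are timelike, with metric $\gamma$, derivative $D$ and shape operator $S=\frac12\gamma^{-1}\gamma'$. Put

$$H=\mathrm{tr}\,S=\Box\rho,\qquad \sigma^2=\mathrm{tr}\,S^2-\tfrac12H^2.$$

The Riccati and Gauss equations, combined with (2.1), are

$$H'=-\tfrac12H^2-\sigma^2-|\Phi'|^2-U, \tag{2.8}$$

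$$\tfrac12H^2=\sigma^2+|\Phi'|^2-U+R_\gamma-|D\Phi|_\gamma^2. \tag{2.9}$$

Because $\gamma$ is Lorentzian, $\sigma^2$ has no sign a priori.

## 3 The co-rotating Killing vector

In this section the potential is arbitrary. Let $N=-g(K,K)$, let $K^\flat=g(K,\cdot)$, and let $\alpha$ be the restriction of $K^\flat$ to $\Sigma$. Near the horizon,

$$\alpha=a\,dr+rb\,dx,\qquad a\ne0, \tag{3.1}$$

with $a$ and $b$ smooth.

**Statement 1.** The twist $K^\flat\wedge dK^\flat$ vanishes. Moreover:

1. $N\,d\alpha=dN\wedge\alpha$.
2. For every radial function, $\sigma^2\ge0$, with equality where $N=0$.
3. In the end, $K^\flat=f(-dt+\Omega\,d\varphi)$ with $f>0$. Hence $N=f(1-\Omega^2)$ there.

**Proof.** In three dimensions the twist is a scalar $c$ times the volume form. The Killing identity gives the standard formula $dc=\pm2*(K^\flat\wedge \mathrm{Ric}(K))$. By (2.1) and $K\Phi=0$ we have $\mathrm{Ric}(K)=UK^\flat$, so $c$ is constant. It vanishes on the horizon, because $K$ is normal to that hypersurface.

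Contracting $K^\flat\wedge dK^\flat=0$ with $K$, and using $i_KdK^\flat=dN$, gives item 1.

For a radial function, $K$ is tangent to the level sets and commutes with $\nabla\rho$. Therefore $\partial_\rho K^\flat=2(SK)^\flat$, and the vanishing of the twist says that $K$ is an eigenvector of $S$. Both eigenvalues $s_1,s_2$ are then real, and $\sigma^2=\frac12(s_1-s_2)^2\geq0$. If $K$ is null, an eigenvector with a different eigenvalue would be orthogonal to $K$, hence parallel to $K$. So $s_1=s_2$, which proves item 2.

The direction of $K^\flat$ is thus independent of $\rho$ in the end. Its limit is fixed by (2.3), which proves item 3. ∎

**Statement 2.** Every black hole has $|\Omega|\le1$. If $|\Omega|<1$, then $K$ is timelike for all $r>0$. If $|\Omega|=1$, then $K$ is null everywhere.

**Proof.** *Step 1: one-way surfaces.* There is no smooth simple closed curve $\mathcal C\subset\{r>0\}$ such that $\mathbb R\times\mathcal C$ is everywhere null or spacelike. Such a curve would separate a bounded region of $\Sigma$ from infinity. All future timelike curves would cross $\mathbb R\times\mathcal C$ in the same direction, contrary to (C).

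*Step 2: the zeros of $N$.* Let $Z=\{N=0\}\subset\Sigma$. Define a vector field $\xi$ on $\Sigma$ by $i_\xi(dr\wedge dx)=\alpha$, so that $\xi$ is orthogonal to $K$.

At a zero of $\xi$, the vector $K$ is normal to the slice and hence timelike. So $\xi\neq0$ on $Z$. Statement 1 gives $\xi(N)=N\,\mathrm{div}\,\xi$, so $Z$ is invariant under the flow of $\xi$. The boundary $r=0$ is a closed orbit in $Z$. Any other closed orbit in $Z$ would generate a null hypersurface, which Step 1 excludes.

Suppose that an orbit in $Z\cap\{r>0\}$ stays in a compact set. By the Poincaré–Bendixson theorem, its forward and backward limit sets are closed orbits in $Z$. Both must be the circle $r=0$. This is impossible, because an orbit meets a short transversal to that circle in a monotone sequence of points. Hence every orbit in $Z\cap\{r>0\}$ enters the end.

If $|\Omega|\ne1$, then $N\neq0$ in the end, so $N$ has no zeros in $r>0$. If $|\Omega|=1$, the end lies in $Z$. Then $Z\cap\{r>0\}$ is the union of all orbits that enter the open end. This set is open and relatively closed, so $N\equiv0$.

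*Step 3: exclusion of $|\Omega|>1$.* In this case $N<0$ for all $r>0$. The form $\alpha/N$ is closed by Statement 1, so

$$\alpha/N=dy+p\,dx$$

for a function $y$ and a constant $p$. By (3.1) and $|N|\le Cr$, the derivative $\partial_ry$ has a fixed sign near the horizon, and $|\partial_ry|\ge C'/r$. The level sets of $y$ therefore include closed graphs $r=r(x)$ arbitrarily near the horizon.

The tangent $w=\partial_x+r_x\partial_r$ of such a graph has $\alpha(w)=pN$. Consequently

$$g(K,K)\,g(w,w)-g(K,w)^2=|N|\,\big(g(w,w)-p^2|N|\big).$$

Since $dx(w)=1$ and the slice is spacelike, $g(w,w)$ is bounded below by a positive constant. For a graph near the horizon the right side is thus positive. The graph then generates a spacelike hypersurface, contrary to Step 1. ∎

This proof uses only the leading term of (2.3). It therefore also applies to mixed boundary conditions, for which $\Omega<1$ was observed numerically in [8].

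## 4 Mean curvature and the superpotential

From here until the end of section 5 we assume (P).

**Statement 3.** Let $\rho$ be a radial function that extends the coordinate of the end. Along any integral curve of $\nabla\rho$ that runs out to infinity,

$$H\ge2P(u). \tag{4.1}$$

**Proof.** Put $Y=H-2P$ and $\Pi=P_u\Phi/u$. The function $\Pi$ is continuous, $|\Pi|=P_u$, and $P(u)'=\mathrm{Re}(\bar\Pi\Phi')$. Equation (2.8) becomes

$$Y'+\tfrac12(H+2P)\,Y=-\sigma^2-|\Phi'+\Pi|^2-\mathcal E\le0, \tag{4.2}$$

where the sign follows from Statement 1 and (2.6).

By (B), we have $S=1+O(e^{-2\rho})$, and each of $\sigma^2$, $R_\gamma$ and $|D\Phi|^2_\gamma$ is $O(e^{-4\rho})$. Equation (2.9) therefore gives

$$\tfrac12(H+2P)\,Y=|\Phi'|^2-P_u^2-\mathcal E+O(e^{-4\rho}).$$

The right side is $o(e^{-2\rho})$. For $\Delta>1$ this holds term by term. For $\Delta=1$ it follows from $\delta=1$, $\mathcal E=O(u^4)$ and (2.4).

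Now $\frac12(H+2P)=2+O(e^{-2\rho})$, so the integrating factor $I$ of (4.2) is $O(e^{2\rho})$. Hence $IY$ is nonincreasing and tends to zero at infinity. It follows that $Y\ge0$. ∎

When $|\Omega|<1$, the curves from infinity may focus, so we need an integrated form of (4.1). Put $V=\sqrt N$ and introduce the orbit metric $h$ on $\Sigma^\circ=\{r>0\}$:

$$g=-N(dv-\alpha/N)^2+h,\qquad h=g|_\Sigma+\alpha^2/N. \tag{4.3}$$

For $K$-invariant functions, the inner products of gradients in $g$ and in $h$ agree, and $\Box=V^{-1}\mathrm{div}_hV\nabla$. The measure $d\nu=V\,dA_h=\sqrt{-g}\,dr\,dx$ is smooth up to the horizon.

Extend $\rho$ inward by $\rho=\rho_0-\mathrm{dist}_h(\,\cdot\,,\{\rho=\rho_0\})$. This function is Lipschitz, and $|\nabla\rho|=1$ almost everywhere. Let $\Sigma_L=\{\rho\le L\}\subset\Sigma^\circ$. In normal coordinates write $d\nu=J\,d\rho\,d\theta$. Then $J'=HJ$, and $J=O(e^{2\rho})$ at infinity.

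**Statement 4.** Let $|\Omega|<1$ and $L>\rho_0$. Suppose that $\psi\ge0$ is bounded and $h$-Lipschitz on $\Sigma_L$. Then

$$\int_{\Sigma_L}(\nabla\psi\cdot\nabla\rho+2P\psi)\,d\nu\le\oint_{\rho=L}\psi J\,d\theta. \tag{4.4}$$

**Proof.** We first show that shortest paths to the circle $\rho=L$ exist and avoid the horizon. Write $N=rn(x)+O(r^2)$. At first order in $r$, item 1 of Statement 1 and (3.1) show that $n/a$ is constant on the horizon. There are thus two cases.

*Degenerate horizon, $n\equiv0$.* Here $V\le Cr$. Equations (3.1) and (4.3) show that $|d\log r|_h$ is bounded near the horizon. So the horizon is at infinite distance, and $h$ is complete.

*Nondegenerate horizon, $n>0$.* We may use $N=V^2$ in place of $r$ in (3.1). Then

$$h=g|_\Sigma+(2a\,dV+Vb\,dx)^2,$$

where $a$, $b$ and the components of $g|_\Sigma$ in the chart $(N,x)$ are smooth functions of $(V^2,x)$. This metric extends smoothly and nondegenerately to $V<0$, and $V\mapsto-V$ is an isometry. We obtain a complete doubled surface in which the horizon is a closed geodesic.

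In the double, consider a shortest path from a point of $\Sigma^\circ$ to the union of the two circles $\rho=L$. If it met the horizon, it would cross transversally. Reflecting its remaining part would give a shortest path with a corner, which is impossible.

In both cases the usual description of the cut locus applies. Apart from a set of measure zero, $\Sigma_L$ is covered once by normal geodesics $c(\theta)<\rho\le L$, along which $\rho$ is a smooth radial function. On each of them, Statement 3 gives

$$(\psi'+2P\psi)J\le(\psi J)'.$$

Integrate over $\rho$ and discard the nonpositive term from the lower endpoint. Integration over $\theta$ then gives (4.4). ∎

## 5 No zero mode theorem

**Statement 5 (Nonlinear no zero mode theorem).** If the potential satisfies (P), then every black hole has $\Phi\equiv0$. If its horizon is nondegenerate, its exterior is that of a BTZ black hole.

**Proof.** We shall show that

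$$|\nabla u|^2\ge P_u^2\qquad\text{wherever }u>0. \tag{5.1}$$

This implies $\Phi\equiv0$. Indeed, otherwise $u$ has a positive maximum on $\Sigma$, since it decays at infinity. At an interior maximum, $du=0$. At a maximum on the horizon, $du$ is proportional to the null covector $dr$. In either case $|\nabla u|^2=0<P_u^2$, which contradicts (5.1).

By continuity it suffices to prove (5.1) almost everywhere in $r>0$. Statement 2 leaves two cases.

*Case 1: $|\Omega|<1$.* Define $\Gamma(u)$ by $\Gamma_u=1/P_u$, normalized so that $e^{\delta\Gamma}=u(1+O(u^2))$. Choose $k\ge\delta$ so that $k+P_{uu}>0$ on the bounded range of $u$. Set

$$F=e^{k(\Gamma(u)+\rho)},\qquad q=FP_u,\qquad B=\nabla u+P_u\nabla\rho,$$

with $F=0$ where $u=0$. Since $F\le C(ue^{\delta\rho})^{k/\delta}$ and $\delta\le\Delta$, the function $F$ is bounded on $\Sigma^\circ$. The functions $F$, $q$ and $\zeta=q/u$ are bounded and $h$-Lipschitz on each $\Sigma_L$.

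Multiply the scalar equation by $\zeta\bar\Phi$, take the real part and integrate over $\Sigma_L$. The horizon contributes no boundary term. To see this, insert a cutoff at $r\sim\varepsilon$. Since $g^{rr}=O(r)$, its gradient is $O(\varepsilon^{-1/2})$ on a set of measure $O(\varepsilon)$, while $|\nabla\Phi|$ is bounded. Using $|\nabla u|\le|\nabla\Phi|$, we find

$$\int_{\Sigma_L}\big(\nabla q\cdot\nabla u+\tfrac12qU_u\big)\,d\nu\le\oint_{\rho=L}\zeta\,\mathrm{Re}(\bar\Phi\Phi')\,J\,d\theta. \tag{5.2}$$

Add to this the inequality (4.4) with $\psi=qP_u$. Where $u>0$ we have $\nabla q=FP_{uu}\nabla u+kFB$. By (2.6) and $|\nabla\rho|=1$, the total integrand satisfies

$$\begin{aligned}
&\nabla q\cdot B+qP_{uu}\nabla u\cdot\nabla\rho+q\big(\tfrac12U_u+2PP_u\big)\\
&\qquad\ge(\nabla q+qP_{uu}\nabla\rho)\cdot B=(k+P_{uu})F|B|^2 .
\end{aligned}$$

On $\{u=0\}$ all terms vanish almost everywhere. Therefore

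$$\int_{\Sigma_L}(k+P_{uu})F|B|^2\,d\nu\le\oint_{\rho=L}\zeta\,\big[\mathrm{Re}(\bar\Phi\Phi')+uP_u\big]\,J\,d\theta. \tag{5.3}$$

The bracket equals $\mathrm{Re}\,\bar\Phi(\Phi'+\delta\Phi)+O(u^4)$. It is $o(e^{-2L})$ by (2.4), both for $\Delta>1$ and for $\Delta=\delta=1$. Since $\zeta$ is bounded, the right side of (5.3) tends to zero as $L\to\infty$. Hence $B=0$ almost everywhere on $\{u>0\}$, which gives (5.1).

*Case 2: $|\Omega|=1$.* Now $K$ is null everywhere, and $\xi$ has no zeros. In the end, the orbits of $\xi$ are the lines $\theta=$ const. By Step 2 of Statement 2, every orbit in $r>0$ crosses the circle $\rho=\rho_0$. It does so only once, since all crossings have the same direction.

Extend $\rho$ as arc length along these orbits, with $\theta$ constant on each. For a $K$-invariant function, $|\nabla\cdot|^2$ is the squared derivative along the unit vector $\xi/|\xi|$. So $\rho$ is a smooth radial function on all of $r>0$.

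Its level sets have metrics of the form $\gamma=2\gamma_{v\theta}\,dv\,d\theta+\gamma_{\theta\theta}\,d\theta^2$, with coefficients independent of $v$. It follows that

$$R_\gamma=0,\qquad |D\Phi|^2_\gamma=0,\qquad \Box_\gamma\Phi=0.$$

Also $\sigma^2=0$ by Statement 1.

The scalar equation reduces to $\Phi''+H\Phi'=(U_u/2u)\Phi$. Thus $e^{\int H d\rho}\,\mathrm{Im}(\bar\Phi\Phi')$ is constant on each orbit, and it vanishes by (2.4). Hence $|\Phi'|^2=u'^2$ wherever $u>0$. Equations (2.9) and (4.1) now give

$$|\nabla u|^2=\tfrac12H^2+U\ge2P^2+U\ge P_u^2 .$$

This proves (5.1) in both cases, so $\Phi\equiv0$.

*The metric.* If the horizon is nondegenerate, then $N\not\equiv0$, so $|\Omega|<1$. The vacuum equations for (4.3) say that $h$ has curvature $-1$ and that $\nabla^2V=Vh$. The doubled surface of Statement 4 is a complete hyperbolic annulus containing a closed geodesic. Therefore

$$h=ds^2+r_+^2\cosh^2\!s\;dy^2,\qquad V=\kappa\sinh s,\qquad y\sim y+2\pi .$$

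Since $\alpha/N$ is closed, a change of the time coordinate gives

$$g=-\sinh^2\!s\,(\kappa\,d\tilde t-r_-dy)^2+ds^2+r_+^2\cosh^2\!s\;dy^2 .$$

On large circles, (2.3) gives $|\oint\alpha/N|=2\pi|\Omega|/(1-\Omega^2)$ and $\oint ds_h/V\to2\pi/(1-\Omega^2)$. Hence $|r_-|=|\Omega|r_+<r_+$. This is the BTZ exterior in co-rotating coordinates. ∎

The vacuum solutions with a degenerate horizon are described in [6]. They are the extremal BTZ black hole and its images under diffeomorphisms that act nontrivially at infinity.

## 6 Existence of zero modes

We now show that the superpotential condition is also necessary.

**Statement 6.** Suppose that $U$ is bounded above, that $U$ and $U_u$ grow at most polynomially, and that $U$ has no critical point at which $U<-2$. Then exactly one of the following holds.

- **(a)** Condition (P) holds with $\mathcal E\equiv0$ and $\delta=\Delta$, and there are no nonlinear zero modes.
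- **(b)** A nonlinear zero mode exists for every $|\Omega|<1$ and every positive surface gravity.

**Proof.** The alternatives exclude each other by Statement 5. To show that one of them holds, consider a real field $\Phi=u(\tau)$ and the metric

$$g=d\rho^2-A_+dT^2+A_-dX^2,\qquad A_\pm=e^{-2\tau\pm\chi},\qquad d\rho=-\frac{d\tau}{\sqrt W}. \tag{6.1}$$

Infinity is at $\tau=-\infty$, and a dot denotes $d/d\tau$. The traceless tangential Einstein equation integrates to $\chi'=\sqrt{2\epsilon}\,e^{2\tau}$, with a constant $\epsilon\ge0$. We normalize $\chi(-\infty)=0$. The remaining field equations are

$$W\ddot u=\tfrac12U_u-U\dot u,\qquad \dot W=4W+2U, \tag{6.2}$$

$$W(2-\dot u^2)+U=\epsilon e^{4\tau}. \tag{6.3}$$

The constraint (6.3) is preserved by (6.2).

*Step 1: solutions near infinity.* Put $u=\beta\phi$ with $\beta\geq0$, and eliminate $W$ by (6.3). Then

$$\ddot\phi-2\dot\phi-\mu\phi=a_0\phi+a_1\dot\phi,$$

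where $a_0$ and $a_1$ are smooth functions of $(\epsilon e^{4\tau},u,\dot u)$, of size $O(\epsilon e^{4\tau}+u^2+\dot u^2)$.

Let $\mathcal G$ solve the homogeneous equation with $\mathcal G(0)=0$ and $\dot{\mathcal G}(0)=1$. For $s\ge0$ it obeys $|\mathcal G|+|\dot{\mathcal G}|\le C(1+s)e^{\Delta s}$, also when $\Delta=1$. Consider

$$\phi(\tau)=e^{\Delta\tau}+\int_{-\infty}^\tau\mathcal G(\tau-s)\,(a_0\phi+a_1\dot\phi)(s)\,ds .$$

For sufficiently negative $\tau_0$, the right side is a contraction on a ball in the norm $\sup_{\tau\le\tau_0}e^{-\Delta\tau}(|\phi|+|\dot\phi|)$. This holds uniformly for bounded $(\beta,\epsilon)$. The solution depends continuously on $(\beta,\epsilon)$, and

$$(\phi,\dot\phi)=e^{\Delta\tau}\big[(1,\Delta)+O(\epsilon e^{4\tau}+\beta^2e^{2\Delta\tau})\big]. \tag{6.4}$$

Differentiating (6.3) shows that $W$ satisfies (6.2). A translation of $\tau$ by $s$ replaces $(\beta,\epsilon)$ by $(\beta e^{\Delta s},\epsilon e^{4s})$.

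*Step 2: global existence.* Equations (6.2) and (6.3) imply

$$\dot W=2W\dot u^2+2\epsilon e^{4\tau},\qquad\text{hence}\qquad W\ge1+\tfrac12\epsilon e^{4\tau}. \tag{6.5}$$

Since $U$ is bounded above, (6.3) bounds $\dot u$ uniformly. The equation for $W$ is linear, so the solution exists for all $\tau$.

For $\beta>0$, the function $\dot u$ has no double zero. At such a point $U_u$ would vanish, and uniqueness would force $u$ to be constant.

*Step 3: the domain wall $(\beta,\epsilon)=(1,0)$.* Suppose first that $\dot u$ is never negative. Then $\dot u>0$, and $u$ increases to a limit $u_1\leq\infty$.

Assume that $u_1$ is finite. Then $\int\dot u^2\,d\tau<\infty$, so (6.5) shows that $W$ tends to a finite limit $W_1>1$. As $\ddot u$ is bounded, $\dot u\to0$. Equations (6.3) and (6.2) then give $U(u_1)=-2W_1<-2$ and $U_u(u_1)=0$, contrary to the hypothesis.

Hence $u_1=\infty$, and $P=\sqrt W$ is a function of $u\in[0,\infty)$. By (6.5) and (6.3),

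$$P_u=P\dot u>0,\qquad U=P_u^2-2P^2 .$$

Equation (6.4) gives $P_u=\Delta u+O(u^3)$, so $P_{uu}=2P+U_u/(2P_u)=\Delta+O(u^2)$. This is alternative (a).

For the rest of the proof, suppose instead that $\dot u<0$ somewhere on the domain wall.

*Step 4: shooting.* Fix $\epsilon=2$. The function $\phi$ solves the linear equation

$$\ddot\phi=W^{-1}\Big(\frac{U_u}{2u}\phi-U\dot\phi\Big).$$

By Step 2 and the growth assumption, its coefficients are $O(\tau^ne^{-4\tau})$ as $\tau\to\infty$, for some $n$ and uniformly for bounded $\beta$. By Gronwall's inequality, $\dot\phi$ extends to a continuous function of $(\beta,\tau)\in[0,\infty)\times(-\infty,\infty]$. Together with (6.4), this shows that

$$\mathcal B=\{\beta\ge0:\ \dot\phi>0\text{ on }(-\infty,\infty]\}$$

is relatively open in $[0,\infty)$.

At $\beta=0$ we have $W=1+e^{4\tau}$. In the variable $y=\sqrt{1+e^{-4\tau}}$, the equation becomes $4((y^2-1)\phi_y)_y=\mu\phi$. Thus $\phi$ is a positive multiple of the Legendre function

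$$Q_{\Delta/2-1}(y)=\int_0^\infty\big(y+\sqrt{y^2-1}\cosh s\big)^{-\Delta/2}\,ds .$$

This function has negative derivative, and it behaves as $-\frac12\log(y-1)$ near $y=1$. Hence $0\in\mathcal B$. This logarithm is the divergence found in [3].

After a translation of $\tau$, the limit $\beta\to\infty$ becomes the limit $\epsilon\to0$ with $\beta=1$. So $\dot u$ is negative somewhere for all large $\beta$, and $\mathcal B$ is bounded.

Let $\beta_*>0$ be the smallest nonnegative number outside $\mathcal B$. Its solution has $\dot u\ge0$. There are no double zeros, so $\dot u>0$ at every finite $\tau$. Since $\beta_*\notin\mathcal B$, we conclude that $\dot u(\infty)=0$.

*Step 5: regularity at the horizon.* For this solution $\dot u=O(\tau^ne^{-4\tau})$, after increasing $n$ if necessary. So $u$ has a finite positive limit. Put $z=e^{-4\tau}$, $w=zW$ and $p=zu_z$. The functions $u,p,w$ are continuous at $z=0$, with $p(0)=0$ and, by (6.3), $w(0)=1$. They satisfy

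$$w_z=-\tfrac12U,\qquad p_z=\mathcal F:=\frac{U_u+8Up}{32w},\qquad u_z=\int_0^1\mathcal F|_{sz}\,ds .$$

If $u,p,w$ are $C^j$ up to $z=0$, these equations make them $C^{j+1}$. They are therefore smooth.

Next, $\chi_z=1/(2z\sqrt w)$, so $\chi-\frac12\log z$ is smooth. It follows that $A_+/z$ and $A_-$ are smooth and positive, while $d\rho=dz/(4\sqrt{zw})$. Also $\chi<0$, so $A_+<A_-$.

*Step 6: rotation.* Given $|\Omega|<1$ and $b>0$, set

$$T=b(t-\Omega\varphi),\qquad X=b(\varphi-\Omega t),\qquad \varphi\sim\varphi+2\pi .$$

Then $K=b(1-\Omega^2)\partial_T$. The estimates (6.4) give (B), after a constant shift of $\rho$. Property (C) holds because $A_+>0$ for $z>0$.

For (A), take $r=z$, $x=X/b$ and

$$v=t+\frac{1}{b(1-\Omega^2)}\int\big(A_+^{-1}-A_-^{-1}\big)^{1/2}d\rho .$$

Since $\sqrt{A_+}\,d\rho$ is a smooth nonzero multiple of $dz$, the metric in these coordinates is smooth and nondegenerate at $z=0$, and $K$ is normal to that surface. Moreover $g^{vv}=-1/[b^2(1-\Omega^2)A_-]<0$, so the slices are spacelike.

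The surface gravity is a positive constant times $b(1-\Omega^2)$, and so it takes every positive value. This is alternative (b). ∎

**Statement 7 (Sharp threshold).** Let $U=-2+\mu u^2+\lambda u^4$ with $\mu\ge-1$. Nonlinear zero modes exist if and only if

$$\lambda<-\tfrac12\Delta^2=-\tfrac12\big(1+\sqrt{1+\mu}\big)^2. \tag{6.6}$$

When they exist, they occur for every $|\Omega|<1$ and every positive surface gravity.

**Proof.** If $\lambda\ge-\Delta^2/2$, they are excluded by (2.7) and Statement 5.

Now let $c=-\lambda-\Delta^2/2>0$. The potential is bounded above. It has a critical point with $u>0$ only when $\mu>0$, and there $U>-2$. So Statement 6 applies, and it remains to exclude (a).

Suppose that $P$ is as in (a). Put $D=P_0-P$, so that $D=O(u^4)$ near zero. Subtracting the equations for $P_0$ and $P$ gives

$$D_u=\frac{2(P_0+P)}{\Delta u+P_u}\,D+\frac{cu^4}{\Delta u+P_u}. \tag{6.7}$$

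The coefficient of $D$ is $2/(\Delta u)+O(u)$ near zero. The positive homogeneous solution $D_0$ therefore behaves as $u^{2/\Delta}$, and $D/D_0\to0$ as $u\to0$. By (6.7), the ratio $D/D_0$ is strictly increasing. Hence $D>0$ and $D_u>0$ for all $u>0$.

It follows that $P_u<\Delta u$, and then (6.7) gives $D_u>cu^3/(2\Delta)$. Thus

$$P<1+\tfrac12\Delta u^2-\frac{c\,u^4}{8\Delta}.$$

The right side tends to $-\infty$, which contradicts $P\ge1$. ∎

## 7 Summary

We have extended the no zero mode theorem of [3] from test fields on the BTZ metric to the full Einstein–scalar equations with one Killing vector.

For any potential, the horizon generator is causal throughout the exterior and $|\Omega|\le1$. By the argument of Hawking and Reall [18], test matter that obeys the dominant energy condition therefore has nonnegative effective energy $E-\Omega L$ on every such black hole, with or without hair.

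An increasing superpotential excludes zero modes of any amplitude and any angular dependence, on extremal as well as nonextremal horizons. In particular, a free field with $\mu\ge-1$ never forms such hair. Under the hypotheses of Statement 6, the superpotential condition is also necessary. For quartic potentials it is equivalent to $\lambda\ge-\Delta^2/2$, and the critical coupling itself admits no hair.

These results assume an annular exterior, a field invariant under the horizon generator, and the Dirichlet condition at infinity. We have not studied the stability of the solutions of section 6. The constancy of the twist is special to three dimensions, so our argument does not apply to rotating black holes in higher dimensions.

## References

[1] O. J. C. Dias, G. T. Horowitz and J. E. Santos, JHEP 07 (2011) 115, arXiv:1105.4167.

[2] C. A. R. Herdeiro and E. Radu, Phys. Rev. Lett. 112 (2014) 221101.

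[3] M. Kenmoku, M. Kuwata and K. Shigemoto, *Normal modes and no zero mode theorem of scalar fields in BTZ black hole spacetime*, arXiv preprint (January 2008).

[4] M. Bañados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. 69 (1992) 1849.

[5] S. Stotyn and R. B. Mann, J. Phys. A 45 (2012) 374025, arXiv:1203.0214.

[6] C. Li and J. Lucietti, *Three-dimensional black holes and descendants*, arXiv:1312.2626.

[7] N. Iizuka, A. Ishibashi and K. Maeda, JHEP 08 (2015) 112, arXiv:1505.00394.

[8] O. J. C. Dias, D. Sola Gil and J. E. Santos, *When AdS₃ grows hair: boson stars, black holes, and double-trace deformations*, arXiv:2605.04145.

[9] M. Cadoni, P. Pani and M. Serra, *Scalar hairs and exact vortex solutions in 3D AdS gravity*, arXiv:0911.3573.

[10] J. D. Bekenstein, Phys. Rev. Lett. 28 (1972) 452.

[11] T. Hertog, Phys. Rev. D 74 (2006) 084008, arXiv:gr-qc/0608075.

[12] A. Buchel, *Thermal order in holographic CFTs and no-hair theorem violation in black branes*, arXiv:2005.07833; *The fate of the conformal order*, arXiv:2011.11509.

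[13] W. Boucher, Nucl. Phys. B 242 (1984) 282; P. K. Townsend, Phys. Lett. B 148 (1984) 55.

[14] E. Witten and S.-T. Yau, Adv. Theor. Math. Phys. 3 (1999) 1635.

[15] X. Wang, Comm. Anal. Geom. 10 (2002) 647.

[16] J. M. Lee, *The spectrum of an asymptotically hyperbolic Einstein manifold*, arXiv:dg-ga/9409003.

[17] B. Carter, J. Math. Phys. 10 (1969) 70; P. T. Chruściel, Class. Quantum Grav. 16 (1999) 661.

[18] S. W. Hawking and H. S. Reall, Phys. Rev. D 61 (2000) 024014.
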